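\documentclass[aps,preprint,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Minimal Global Embeddings of Maximally Extended Dilatonic Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all flat spaces in which the maximal extension of the nonextremal charged (1+1) dilatonic black hole embeds smoothly, with time translations acting as ambient isometries. The minimal structure is (3+3) for $0<q^2<3m^2/4$ and (2+3), with three times, for $3m^2/4\le q^2<m^2$. If the Unruh and Hawking temperatures must also agree throughout the exterior, the minimal dimension is six for every nonzero charge. These results follow from a classification for static two-dimensional metrics with $K\ge2$ distinct surface gravities. The least dimension of a symmetric immersion is $2K+1$ or $2K+2$, and it is decided by finitely many derivatives of the lapse at the horizons. We also obtain eight-dimensional embeddings of the maximally extended Schwarzschild--de Sitter black hole and of the Reissner--Nordstr\"om black hole with $q^2>\sqrt3\,m^2/2$. These are minimal among symmetric embeddings, and smaller nonzero charges need exactly nine dimensions.
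\end{abstract}
\keywords{dilatonic black hole, global flat embedding, maximal extension}
\maketitle

\section{Introduction}\label{I}

Two-dimensional string theory has black hole solutions \cite{witten}, and the charged ones \cite{mny} share the causal structure of the Reissner--Nordstr\"om (RN) solution. Their thermal properties can be studied in the global embedding Minkowski space (GEMS) scheme of Deser and Levin \cite{dl}. In this scheme time translation becomes a boost of a flat ambient space, and the Hawking temperature \cite{hawking} appears as an Unruh temperature \cite{unruh}.

The prototype is Fronsdal's embedding \cite{fronsdal}, which covers the whole maximal extension of the Schwarzschild black hole. Hong, Kim, Oh and Park \cite{hkop} gave (2+1) and (2+2) embeddings of the uncharged and charged dilatonic black holes. Hong \cite{hong} later treated their entropies, and more general lapse functions, in (3+2) dimensions. These charged embeddings do not cross the inner horizon. As Giblin, Marolf and Garvey \cite{gmg} noted, a single boost cannot fit two different surface gravities. Paston and Sheykin \cite{ps,sp} passed through both RN horizons in six dimensions, but only along one Eddington--Finkelstein patch, which contains no bifurcation surface. The recent Kerr embedding of Ref.~\cite{ms} likewise omits part of the maximal extension.

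The closest work is that of Eberlein and Pope \cite{ep}, who covered the maximally extended RN black hole by using one boost plane for each horizon. Their map has nine coordinates, four of them complex. It has any prescribed finite differentiability, and it separates the sheets of the extension when $r_-^2/r_+^2$ is irrational. They left open whether fewer dimensions suffice, and what happens for other black holes with several horizons.

In this paper we answer these questions for nondegenerate horizons and for maps that respect the symmetry of the black hole, as the GEMS scheme requires. In Section~\ref{II} we recall the dilatonic black holes and their extensions. In Section~\ref{III} we state the classification and prove the lower bounds, and in Section~\ref{IV} we construct real smooth maps attaining them. In Section~\ref{V} we obtain the minimal structures and temperatures of the dilatonic black holes. Section~\ref{VI} treats (3+1)-dimensional black holes.

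\section{Dilatonic black holes and their maximal extensions}\label{II}

The dilatonic black hole of mass $m>0$ and charge $q$ has the 2-metric \cite{mny}
\be
g=-f\,dt^2+f^{-1}dx^2,
\label{metric}
\ee
where $f=N^2=1-2me^{-Qx}+q^2e^{-2Qx}$ and $Q>0$. For $0<q^2<m^2$ its horizons $x_H>x_-$ are given by $e^{Qx}=m\pm(m^2-q^2)^{1/2}$. With $u=e^{-Q(x-x_H)}$ and $\epsilon=e^{-Q(x_H-x_-)}$, the lapse, charge and surface gravities are
\be
f=(1-u)(1-\epsilon u),\quad \frac{q^2}{m^2}=\frac{4\epsilon}{(1+\epsilon)^2},\quad
k_H=\frac Q2(1-\epsilon),\quad k_-=\frac{k_H}{\epsilon}.
\label{dil}
\ee

More generally, let $f$ be real analytic on an open interval $I$, with finitely many zeros $x_i$, all simple. The surface gravities are $k_i=|f'(x_i)|/2$, and $\lambda_1,\dots,\lambda_K$ denote their distinct values.

Let $M$ be the simply connected extension of Eq.~(\ref{metric}) across all horizons \cite{ks}. It is made of \emph{blocks}, in which $t$ is arbitrary and $x$ runs over one component of $I\setminus\{x_i\}$. Four blocks meet around each bifurcation point and form a Kruskal \emph{patch}. A block belongs to one patch for each horizon that bounds it, and the patches are joined in a tree. On a patch around $x_i$, the Killing vector is
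\be
\xi=\partial_t=k_i(V\partial_V-U\partial_U),
\ee
where the Kruskal coordinates are chosen so that $f/(UV)$ is a positive analytic function of $x$. The analytic functions $z^+=(f/UV)^{1/2}V$ and $z^-=(f/UV)^{1/2}U$ satisfy
\be
z^+z^-=f,\qquad |z^\pm|=|f|^{1/2}e^{\pm k_it}.
\ee
Together with $x$, they determine a point of the patch.

A $(d_++d_-)$ flat space has $d_+$ space and $d_-$ time directions. We call a $C^\infty$ map $\Phi$ of $M$ into it \emph{symmetric} if
\be
\xi\Phi=A\Phi+B,\qquad A\in so(d_+,d_-),
\label{sym}
\ee
with $A$ and $B$ constant. We ask that $\Phi$ induce the tensor
\be
g_w=g-w\,dx^2,\qquad w=0\ \hbox{or}\ 1.
\ee
For $w=0$ this means that $\Phi$ is an isometric immersion. The case $w=1$ is needed in Section~\ref{VI}.

The basic ingredient is a boost plane with null coordinates $Z_j^\pm=\zeta_j^\pm(x)e^{\pm\lambda_jt}$. It contributes
\be
dZ_j^+dZ_j^-=-p_j\,dt^2-2J_j\,dt\,dx+(\zeta_j^+)'(\zeta_j^-)'\,dx^2
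\ee
to the metric, where
\be
p_j=\lambda_j^2\zeta_j^+\zeta_j^-,\qquad
J_j=\frac{\lambda_j}{2}\left[\zeta_j^-(\zeta_j^+)'-\zeta_j^+(\zeta_j^-)'\right].
\label{pJ}
\ee
These definitions imply
\be
p_j\,(\zeta_j^+)'(\zeta_j^-)'=\frac{p_j'^2}{4\lambda_j^2}-J_j^2.
\label{ident}
\ee
The usual GEMS ansatz $Z^\pm=z^\pm/k_i$ reproduces $g_w$ up to a remainder $D_i\,dx^2$, with
\be
D_i=\frac1f\left(1-\frac{f'^2}{4k_i^2}\right)-w,\qquad
D_i(x_i)=-\frac{f''(x_i)}{2k_i^2}-w.
\label{Di}
\ee
This function is analytic at $x_i$ and has a pole at every horizon with a different surface gravity.

\section{Minimal GEMS structures}\label{III}

Assume $K\ge2$, so that no $D_i$ vanishes identically. Let $\nu_i\ge0$ be the order of vanishing of $D_i$ at $x_i$. Let $n_i$ be the least integer $n\ge2$ for which $nk_i$ is a surface gravity, with $n_i=\infty$ if there is none. We call the horizon \emph{rigid} if
\be
\nu_i+2<n_i,
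\ee
and \emph{resonant} otherwise. Put $e_+=1$ if, for some rigid horizon, $D_i$ takes positive values arbitrarily near $x_i$, and put $e_+=0$ otherwise. Define $e_-$ in the same way with negative values. A horizon with the largest surface gravity is rigid, so $e_++e_-\ge1$.

Our main result is the following. \emph{A symmetric map of $M$ into $(d_++d_-)$ flat space inducing $g_w$ exists if and only if}
\be
d_+\ge K+e_+,\qquad d_-\ge K+e_-.
\label{main}
\ee
\emph{When there are two horizons, the map can be chosen to be a homeomorphism onto its image, and hence an isometric embedding if $w=0$.}

We first prove necessity, using the resonance argument familiar from normal forms of vector fields. Placing the origin at the image of a bifurcation point gives $B=0$. Now expand Eq.~(\ref{sym}) at any bifurcation point over $x_i$. The Taylor coefficient of $V^\alpha U^\beta$ in $\Phi$ is either zero or an eigenvector of $A$ with eigenvalue $(\alpha-\beta)k_i$. In particular, $\partial_V\Phi$ and $\partial_U\Phi$ have eigenvalues $\pm k_i$. Their inner product is nonzero, because $dx=0$ there and so $g_w=g$.

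Eigenvectors of $A$ are orthogonal unless their eigenvalues sum to zero. Choosing one bifurcation point for each $\lambda_j$, we therefore obtain $K$ mutually orthogonal invariant Lorentzian planes. Hence $d_\pm\ge K$. Write $\Phi=(Z_j^\pm,Y)$, where $\xi Z_j^\pm=\pm\lambda_jZ_j^\pm$ and $Y$ lies in the orthogonal complement of these planes.

Suppose that $d_-=K$ or $d_+=K$. The complement is then definite, of sign $\sigma=+1$ or $\sigma=-1$ respectively, and $A$ has no nonzero real eigenvalue on it. Consider a bifurcation point of a rigid horizon with $k_i=\lambda_a$, and put $n=\nu_i+3\le n_i$. The Taylor series of $Y$ contains only powers of $UV$, so $\partial_tY$ vanishes there to infinite order. For $j\ne a$, each monomial in $Z_j^\pm$ has $|\alpha-\beta|=\lambda_j/k_i$, and thus degree at least $n$.

Along $t=0$, in each of the four blocks, $|U|=|V|$ is comparable to $|f|^{1/2}$. It follows that
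\be
\zeta_j^\pm=O(|f|^{n/2}),\quad (\zeta_j^\pm)'=O(|f|^{n/2-1})\quad(j\neq a),\qquad Y'=O(|f|^{-1/2}).
\ee
The $tt$ component of the metric, its $x$ derivative, and the $tx$ component then give
\be
p_a=f+O(f^n),\qquad p_a'=f'+O(f^{n-1}),\qquad J_a=O(f^{n-1}).
\ee
Inserting these in the $xx$ component and using Eq.~(\ref{ident}), we find
\be
D_i=\sigma|Y'|^2+O(f^{\nu_i+1})
\ee
on both sides of $x_i$. Since $D_i$ has order exactly $\nu_i$, this forces $\sigma D_i>0$ in a punctured neighborhood of $x_i$. Thus $d_-=K$ implies $e_-=0$, and $d_+=K$ implies $e_+=0$. This proves that Eq.~(\ref{main}) is necessary.

The same expansion shows that no such map is real analytic, in any dimension. Indeed, at a bifurcation point with the largest surface gravity, the coordinates of the other boost planes have zero Taylor series, although they do not vanish identically. The cutoff functions used below therefore cannot be replaced by analytic ones.

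\section{Construction of the minimal GEMS}\label{IV}

We prescribe the functions $p_j(x)$ and $J_j(x)$, subject to
\be
\sum_jp_j=f,\qquad \sum_jJ_j=0.
\ee
The boost planes then reproduce $g_w$ up to $D\,dx^2$, where
\be
D=\frac1f-w-\sum_j\frac1{p_j}\left(\frac{p_j'^2}{4\lambda_j^2}-J_j^2\right).
\label{D}
\ee
Near each point of a block, we require each plane to satisfy one of two conditions:
\begin{itemize}
\item[(i)] $p_j=\pm\psi^2$ and $J_j=p_jh'$, with $\psi$ and $h$ smooth;
\item[(ii)] $p_j$ and $J_j$ are smooth, and $p_j$ has a simple zero at which $J_j^2=p_j'^2/4\lambda_j^2$.
\end{itemize}
Then Eq.~(\ref{pJ}) has smooth real solutions. In case (i) they are $\zeta_j^\pm=\lambda_j^{-1}\psi e^{\pm\lambda_jh}$, up to signs. In case (ii) the logarithmic derivatives $p_j'/2p_j\pm\lambda_jJ_j/p_j$ have residues $1$ and $0$, so one of $\zeta_j^\pm$ has a simple zero and the other does not vanish. At zeros of $p_j$, the summand in Eq.~(\ref{D}) means $(\zeta_j^+)'(\zeta_j^-)'$, so $D$ is smooth. On an interval where $(\zeta_j^+,\zeta_j^-)\ne0$, the solution is unique up to
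\be
(Z_j^+,Z_j^-)\to(c_jZ_j^+,\,Z_j^-/c_j),\qquad c_j\ne0.
\label{boost}
\ee

Near each $x_i$, the data will come from a \emph{model}: a smooth symmetric map defined on the part of the patch where $|x-x_i|$ is small. This is enough to define a map on all of $M$. We start on one patch and continue through a block. At the next horizon, the result differs from the model only by Eq.~(\ref{boost}) and a translation of the remaining coordinates. This is an ambient isometry commuting with $A$, so we apply it to the model and go on. Since the patches form a tree, no consistency condition arises.

At a rigid horizon with $k_i=\lambda_a$, the model is
\be
Z_a^\pm=z^\pm/k_i,\qquad Z_j^\pm=0\quad(j\ne a).
\label{model0}
\ee
If $e_+=e_-=1$, we use this model at every horizon and take
\be
p_j=f\chi_j^2,\qquad J_j=0,\qquad \sum_j\chi_j^2=1,
\label{pu}
\ee
with smooth $\chi_j$ and with $\chi_a=1$ near each horizon of surface gravity $\lambda_a$. This is a smooth version of the splitting in Ref.~\cite{ep}. The function $D$ is smooth on $I$. For any diffeomorphism $y_0:I\to\mathbb R$, the coordinates
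\be
y=y_0(x),\qquad \tilde y=\int\frac{D}{y'}\,dx
\label{null}
\ee
give $D\,dx^2=dy\,d\tilde y$. This realizes $d_+=d_-=K+1$.

Now let $e_++e_-=1$. Put $\sigma=+1$ if $e_+=1$ and $\sigma=-1$ if $e_-=1$. Only one further coordinate is available, so we must arrange that $\sigma D>0$ everywhere off the horizons. We do this in four steps. The idea is to twist the boost planes rapidly against one another. It draws on the $x$-dependent phases of Ref.~\cite{ps} and on the spirals of Nash \cite{nash}.

\emph{First, we choose the models.} At a rigid horizon, Eq.~(\ref{model0}) already has $\sigma D>0$ for $x\neq x_i$ near $x_i$. At a resonant horizon, put $n=n_i$ and $\lambda_{a'}=nk_i$. With constants $c$ and $L$, take
\bea
&&\lambda_{a'}Z_{a'}^+=(z^+)^n(c+Lf),\qquad \lambda_{a'}Z_{a'}^-=(z^-)^n,\nonumber\\
&&k_iZ_a^\pm=z^\pm(1-R/f)^{1/2}e^{\pm k_ih},
\label{model1}
\eea
and set the other planes to zero. Here
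\be
R=f^n(c+Lf),\qquad J=-\frac{Lf^nf'}{2\lambda_{a'}},\qquad h'=\frac{J}{f-R}.
\ee
This map is analytic near the horizon, and it has $p_{a'}=R$, $p_a=f-R$ and $J_a=-J_{a'}=J$. The two planes contribute
\bea
(\zeta_{a'}^+)'(\zeta_{a'}^-)'&=&\frac{f'^2}{4k_i^2}\left[cf^{n-2}+\Big(1+\frac2n\Big)Lf^{n-1}\right],\nonumber\\
(\zeta_a^+)'(\zeta_a^-)'&=&\frac{f'^2}{4k_i^2}\left[\frac1f-(2n-1)cf^{n-2}-(2n+1)Lf^{n-1}\right]+O(f^{2n-3}),
\eea
and therefore
\be
D=D_i+2(n-1)\frac{f'^2}{4k_i^2}f^{n-2}\left[c+\Big(1+\frac1n\Big)Lf\right]+O(f^{2n-3}).
\ee
Resonance means that $D_i=O(f^{n-2})$. For even $n$ we take $L=0$ and $\sigma c$ large and positive. For odd $n$ we choose $c$ to cancel the term of order $f^{n-2}$, and then take $\sigma L$ large and positive; here $2n-3\ge n$, so the error term does not interfere. In both cases the leading term of $\sigma D$ is a positive multiple of an even power of $f$.

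From now on we split $f=P+R$, with $R=\eta f$, and let $P$ and $R$ be carried by disjoint sets of planes. We put $J_j=Jp_j/P$ on the first set and $J_j=-Jp_j/R$ on the second. Then
\be
D=D^0+\frac{J^2}{f\eta(1-\eta)},
\label{twist}
\ee
where $D^0$ is the value for $J=0$. We call a point \emph{free} if $\sigma f\eta(1-\eta)>0$. At a free point, $\sigma D$ increases without bound with $J^2$.

\emph{Second, we continue each model until we reach free points.} This is done close to $x_i$, where $f'\ne0$ and $|\eta|<1/3$, so that free means $\sigma R>0$.

At a rigid horizon we fix a plane $a'\ne a$ depending only on $a$, with $\lambda_{a'}=n_ik_i$ when $n_i$ is finite. On each side of the horizon we switch on $R=p_{a'}=\sigma\psi^2$ smoothly at a nearby point. By continuity, $\sigma D^0>0$ slightly beyond that point. At a resonant horizon, nothing is needed on a side where $\sigma R>0$.

There remains the side with $\sigma R<0$, which occurs when $n$ is odd and $c\ne0$. Orient $x$ away from the horizon and put $s=\sigma R'$. Then
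\be
\sigma D=\sigma\left(\frac1f-w+\frac{J^2f}{PR}\right)-\frac{\sigma(f'-\sigma s)^2}{4k_i^2P}+\frac{s^2}{4n^2k_i^2|R|}.
\label{slope}
\ee
Near the horizon $n^2|R|<|P|/2$, so this is a convex function of $s$ for fixed $x$, $R$ and $J$. On the model its derivative is
\be
\frac1{2k_i^2}\left(\frac{P'}{P}-\frac{R'}{n^2R}\right)=\frac{1-1/n}{2k_i^2(x-x_i)}+O(1)>0.
\ee
Hence, at a point $x_0$ close to $x_i$, every slope $s$ at least as large as that of the model gives $\sigma D>0$.

Starting at $x_0$, let $\sigma R$ rise linearly through zero with a large slope $S$, and keep the $J$ of the model until that zero. For large $S$ the last term of Eq.~(\ref{slope}) exceeds the sum of the moduli of the others, uniformly on this segment. We smooth the corner at $x_0$ by interpolating between the two slopes on a sufficiently short interval, which preserves the strict inequality. The points just beyond the zero of $R$ are free.

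\emph{Third, we extend the $p_j$ across each block.} If the block has only one horizon, or two with equal surface gravities, we keep the same two planes, with $\sigma R>0$ and $|\eta|<1/3$. All the new points are free.

Otherwise, let $b\ne a$ and $b'$ be the planes that play the roles of $a$ and $a'$ at the far horizon. If $a'\ne b$, we first transfer $R$ to the plane $b$ on an interval of free points, by setting
\be
p_{a'}=R\cos^2\varphi,\qquad p_b=R\sin^2\varphi,
\ee
with $\varphi$ rising smoothly from $0$ to $\pi/2$. We then bring $\eta$ close to $1$ and transfer $P$ from $a$ to $b'$ in the same way. The result is joined to the data of the second step at the far horizon, with $P$ and $R$ interchanged.

If $\sigma f>0$, the free range is $0<\eta<1$, and all of this takes place inside it. If $\sigma f<0$, the free ranges are $\eta<0$ and $\eta>1$, and we let $\eta$ cross $[0,1]$ linearly between the two transfers. During the crossing,
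\be
\sigma D^0=\sigma\left(\frac1f-w\right)+\frac{P'^2}{4\lambda_a^2|P|}+\frac{R'^2}{4\lambda_b^2|R|}\qquad(0<\eta<1),
\ee
which is positive when the slope of $\eta$ is large.

\emph{Fourth, we choose $J$.} Near each point where $J$ has still to be fixed, there is a smooth positive $J^2$ that gives $\sigma D>0$ and respects (i) and (ii). At a free point we take a large constant, and inside the crossing a small constant. On the segment of slope $S$ before the zero of $R$ we take the model value, which is positive because $L\ne0$. At a simple zero of $P$ or $R$ we take
\be
J^2=(\sigma-D^0)\,PR/f.
\ee
By Eq.~(\ref{D}) this is smooth, has at the zero the positive value required by (ii), and gives $\sigma D=1$.

Since Eq.~(\ref{twist}) is affine in $J^2$, a partition of unity combines these choices into a positive $J^2$ with the same properties, and $J$ is then smooth. A model with $L\ne0$ is itself used as the local choice near its horizon. To join a model with $J=0$, we cut $J$ off within the first interval of free points, where $\sigma D^0>0$ and so every $J$ is allowed. The signs of $J$ can be matched successively along $I$, since the reflection $U\leftrightarrow V$, $Z_j^+\leftrightarrow Z_j^-$ reverses $J$ in a model.

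Now $\sigma D$ is positive off the horizons. It is analytic near them, with zeros of even order if any. It therefore equals $y_0'^2$ for a smooth function $y_0$ on $I$. With $y=y_0(x)$ we have
\be
g_w=\sum_jdZ_j^+dZ_j^-+\sigma\,dy^2,
\ee
which proves that Eq.~(\ref{main}) is sufficient.

It remains to separate the sheets of $M$ when there are two horizons $x_1<x_2$. Write $p=(p_1,p_2)$. In either construction we can arrange three further properties.
\begin{itemize}
\item[(a)] $p'\ne0$ on $[x_1,x_2]$. It suffices to choose $(p_2/f)'\ne0$ at the finitely many zeros of $f'$ there.
\item[(b)] $p$ is injective on $I\setminus[x_1,x_2]$. On each outer interval we keep the fraction of $f$ carried by the other horizon's plane below $1/3$ in modulus, which distinguishes the two intervals. We make this fraction strictly monotone on the free points or, for Eq.~(\ref{pu}), where it is nonzero. On the remaining initial segment it is zero or of the opposite sign, and $f$ is strictly monotone.
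\item[(c)] $|y_0|\to\infty$ at both ends of $I$. This holds in Eq.~(\ref{null}), and otherwise follows by taking $J$ large at the free points.
\end{itemize}
The sign of $f=p_1+p_2$ distinguishes $[x_1,x_2]$ from its complement. On this compact interval, $y_0$ is injective and $p$ is locally injective. Hence, for small $\delta>0$,
\be
p(x)=p(\bar x),\quad |y_0(x)-y_0(\bar x)|\le\delta\quad\Longrightarrow\quad x=\bar x.
\label{sep}
\ee

The patches now form a chain labelled by $l\in\mathbb Z$. Choose a strictly increasing sequence $\delta_l$ in $(0,\delta)$. On the horizons and outer blocks of patch $l$, replace $y$ by $y_0+\delta_l$. On the block shared by patches $l$ and $l+1$, replace it by
\be
y=y_0+(1-\theta)\delta_l+\theta\,\delta_{l+1}.
\ee
Here $\theta(x)$ is smooth and passes from $0$ to $1$, strictly monotonically, across a fixed compact interval on which $p_1p_2\ne0$. For small $\delta$ the metric is restored by a change inside that interval. In the first construction we recompute $\tilde y$ from Eq.~(\ref{null}). In the second we take an interval of free points with $J\ne0$, and solve Eq.~(\ref{twist}) for $J^2>0$ with $D=\sigma y'^2$. The continuation from patch to patch works as before.

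Suppose that two points have the same image. By Eq.~(\ref{sep}) they have the same $x$, and hence the same $y-y_0$. So either they lie in one block, where the $Z_j^\pm$ determine $t$, or they lie in the part of one patch $l$ where $y-y_0=\delta_l$. In that part, the plane belonging to the patch has $Z_a^\pm=F^\pm(x)z^\pm$. The functions $F^\pm$ never vanish together, and both are nonzero at the horizon. Since $z^+z^-=f$, both $z^\pm$ are determined. Thus $\Phi$ is injective.

Finally, let $\Phi(X_r)\to\Phi(X)$. By (c) and Eq.~(\ref{sep}), $x(X_r)\to x(X)$. Then $y-y_0$ converges to a value in some $[\delta_l,\delta_{l+1}]$, so the $X_r$ lie in finitely many patches. The bounds on $Z_j^\pm$ bound $t$ if $f(x(X))\ne0$, and bound $z^\pm$ otherwise. The $X_r$ thus stay in a compact set, and injectivity gives $X_r\to X$. This completes the proof of the main result.

\section{GEMS and Hawking temperatures of dilatonic black holes}\label{V}

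For the lapse (\ref{dil}) and $w=0$, Eq.~(\ref{Di}) gives at the outer horizon
\be
D_H=\frac{(1-\epsilon-2\epsilon u)\left[1-\epsilon+(1+\epsilon)u-2\epsilon u^2\right]}{(1-\epsilon)^2(1-\epsilon u)}.
\label{DH}
\ee
In the uncharged case $D_H=1+u>0$, and one recovers the (2+1) structure of Ref.~\cite{hkop}.

In the charged case $K=2$, and
\be
f''(x_H)=Q^2(3\epsilon-1),\qquad f''(x_-)=Q^2(3-\epsilon)/\epsilon.
\ee
The inner horizon has the larger surface gravity and so is rigid. Since $f''(x_-)>0$, we have $e_-=1$ for every charge, and $e_+$ is decided at the outer horizon.
\begin{itemize}
\item For $\epsilon<1/3$, we have $D_H(x_H)>0$ and $k_-/k_H>3$. The horizon is rigid, and $e_+=1$.
\item For $\epsilon>1/3$, we have $D_H(x_H)<0$, and $e_+=0$.
\item For $\epsilon=1/3$, the function $D_H=\frac92f+O(f^2)$ changes sign. However, $k_-=3k_H$ at exactly this charge, so $\nu_H+2=n_H=3$. The horizon is resonant, Eq.~(\ref{model1}) applies with $c=-9/8$, and $e_+=0$.
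\end{itemize}
Since $\epsilon=1/3$ corresponds to $q^2=3m^2/4$, \emph{the maximally extended charged dilatonic black hole has a symmetric embedding in $(d_++d_-)$ flat space if and only if}
\be
d_-\ge3,\qquad
d_+\ge\begin{cases}3,&0<q^2<3m^2/4,\\ 2,&3m^2/4\le q^2<m^2.\end{cases}
\ee
In particular, two times never suffice. No symmetric modification of the (2+2) or (3+2) structures of Refs.~\cite{hkop,hong} can cover the whole extension in those signatures.

Next we consider the temperatures. In the constructions above, a static observer in the exterior has ambient acceleration $A^2\Phi/f$, whose square is
\be
\mathbf a^2=\frac{k_H^2p_H+k_-^2p_-}{f^2}=\frac{k_H^2}{f}+\frac{(k_-^2-k_H^2)\,p_-}{f^2}.
\label{acc}
\ee
The (3+3) construction (\ref{pu}) is available for every charge. Since $f$ is strictly monotone on both outer intervals, property (b) allows $p_-=0$ throughout the exterior. Every static observer there then follows a Rindler hyperbola, and
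\be
T_H=\frac{|\mathbf a|}{2\pi}=\frac{k_H}{2\pi N},\qquad T=NT_H=\frac{Q}{4\pi}(1-\epsilon).
\label{temp}
\ee

This cannot be achieved in five dimensions. By Section~\ref{III}, any symmetric immersion in five dimensions consists of two boost planes and one invariant timelike coordinate $Y(x)$, so Eq.~(\ref{acc}) applies. If Eq.~(\ref{temp}) held throughout an exterior block, then $\zeta_-^+\zeta_-^-$ would vanish there. On a dense open set one of the two factors would vanish locally, so this plane would contribute nothing to the metric. We would get $D_H=-Y'^2\le0$, whereas Eq.~(\ref{DH}) tends to $1$ at infinity. \emph{Under the condition (\ref{temp}), the minimal dimension is therefore six for all $0<q^2<m^2$.}

\section{Minimal GEMS structures of (3+1) black holes}\label{VI}

Consider the metric $g+x^2d\Omega^2$ on $M\times S^2$, with $I\subset(0,\infty)$ and $K\ge2$. We now require rotations, as well as time translations, to act as ambient isometries. \emph{The least dimension of such an isometric immersion is $2K+3+e_++e_-$, with $e_\pm$ computed for $w=1$. For two horizons it is attained by an embedding.}

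For existence, we add the three spacelike coordinates $x\,\mathbf n$, $\mathbf n\in S^2$, to the map of Section~\ref{IV}. They supply $dx^2+x^2d\Omega^2$.

For the lower bound, suppose that the dimension is smaller, and hence at most $2K+4$. Place the origin at the mean of a bifurcation sphere, so that all the symmetries act linearly. Rotations commute with $A$, and they act nontrivially on $\ker A$, which contains that sphere. If they also acted nontrivially on one of the $2K$ eigenspaces with eigenvalues $\pm\lambda_j$, the dimension would be at least $3+3+(2K-1)=2K+5$. So the subspace fixed by rotations has dimension at least $2K$.

Its orthogonal complement is a sum of nontrivial representations of $SO(3)$, of total dimension at most four, and must be the vector representation. The component of the immersion in it has the form $\rho\,\mathbf n$, with $\rho$ a function on $M$. The angular metric forces this subspace to be spacelike and $\rho=\pm x$. The component in the fixed subspace is therefore a symmetric map of $M$ inducing $g-dx^2$, in contradiction with Eq.~(\ref{main}).

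For the RN black hole, take $r_+=1$ and $r_-=\beta\in(0,1)$. Then $f=(x-1)(x-\beta)/x^2$ and $k_-/k_+=\beta^{-2}$. The inner horizon is rigid and has $f''=(4-2\beta)/\beta^3>0$, so $e_-=1$. At the outer horizon,
\be
D_+=\frac{(1+\beta)x^4+x^3+x^2-4\beta(x-\beta)/(1-\beta)^2}{x^4(x-\beta)},\qquad
D_+(1)=\frac{3-6\beta-\beta^2}{(1-\beta)^2}.
\ee
The last expression changes sign at $\beta_0=2\sqrt3-3$, where $q^2/m^2=4\beta_0/(1+\beta_0)^2=\sqrt3/2$. For $\beta>\beta_0$ it is negative, so $e_+=0$. For $\beta<\beta_0$ it is positive and $\beta^{-2}>4$, so $e_+=1$. At $\beta_0$ the numerator of $D_+$ has derivative $6\sqrt3-6\ne0$ at $x=1$, and $\beta_0^{-2}=(7+4\sqrt3)/3$ is not an integer, so again $e_+=1$. The minimal dimensions are thus attained by
\be
(6+3)\quad\hbox{for}\quad 0<\frac{q^2}{m^2}\le\frac{\sqrt3}2,\qquad
(5+3)\quad\hbox{for}\quad \frac{\sqrt3}2<\frac{q^2}{m^2}<1.
\ee

For the Schwarzschild--de Sitter black hole, $f=1-2m/x-\Lambda x^2/3$ with $m>0$ and $0<9\Lambda m^2<1$. Its horizons $x_1<x_2$ have $k_1/k_2=(2+x_2/x_1)/(2+x_1/x_2)>1$. At each of them $f''=-2/x_i^2$ and $2k_ix_i=|1-\Lambda x_i^2|<2$, so
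\be
D_i(x_i)=\frac1{k_i^2x_i^2}-1>0.
\ee
Hence $e_+=1$ and $e_-=0$, and a (6+2) embedding is minimal for every mass in this range.

\section{Conclusions}

We have determined every signature that admits a symmetric flat immersion of a maximally extended static two-dimensional black hole with analytic lapse, finitely many nondegenerate horizons, and at least two distinct surface gravities. Each surface gravity requires its own boost plane. The remaining one or two directions are fixed by data at the horizons, and the regions between and beyond them impose no further condition.

For the charged dilatonic black hole, the minimal embedding changes from (3+3) to (2+3) at $q^2=3m^2/4$, while matching the Hawking temperature throughout the exterior always takes six dimensions. For the RN black hole, we have obtained real $C^\infty$ embeddings with no irrationality condition. The nine coordinates of Ref.~\cite{ep} can be reduced to eight, with the symmetry retained, exactly when $q^2>\sqrt3\,m^2/2$.

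Our lower bounds concern smooth symmetric maps only. For three or more horizons we have constructed minimal immersions, but have not shown that they can be made injective. Extremal horizons, which have no bifurcation points, require a different analysis.

\end{document}
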